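# A short proof of the Hopf property for nilpotent quandles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darné proved that a surjective endomorphism of a finitely generated nilpotent quandle is bijective. We give a short proof of this theorem, without induction on the nilpotency class. The point is that a congruence on such a quandle is recorded by finitely many cosets in a noetherian group. The argument applies to every finitely generated quandle or rack whose inner automorphism group is noetherian. We also give direct proofs of the other three main results of the same paper, on free objects, enveloping groups and reduced peripheral systems.

## Introduction

Quandles, which go back to Joyce [Joy82] and Matveev [Mat82], axiomatise conjugation in a group. Darné [Dar26] calls a quandle *nilpotent* when its inner automorphism group is nilpotent, and shows that much of the elementary theory of nilpotent groups carries over. One of his principal results concerns the Hopf property. Recall that a quandle is *hopfian* if all its surjective endomorphisms are injective.

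**Theorem** [Dar26, §3.3]. *Finitely generated nilpotent quandles are hopfian.*

**Earlier work.** The proof in [Dar26] is an induction on the nilpotency class. It uses universal nilpotent quotients, quandle coverings, extensions by an abelian group $\Lambda$, the functoriality of inner automorphisms under surjections, and three lemmas leading to a statement about twisted equivariant maps of $\Lambda$-sets. It also uses the fact that finitely generated nilpotent groups are noetherian.

Another possible route is residual finiteness, which implies the Hopf property for finitely generated quandles [BSS19]. Dhanwani, Saraf and Singh [DSS24, Prop. 4.5] prove residual finiteness for finitely generated quandles with abelian inner automorphism group, by separating stabilisers in finite quotients. Their argument extends to the nilpotent case if one invokes Mal'cev's theorem on the separability of subgroups of polycyclic groups.

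**Main results.** We show that noetherianity alone is enough. If $Q$ is finitely generated and $\operatorname{Inn}(Q)$ is noetherian, then ascending chains of congruences on $Q$ are stationary, and so $Q$ is hopfian (Theorem 2.1). Both steps adapt classical ideas. The first is the correspondence between subgroups and invariant equivalence relations on a group (compare [MR18, Prop. 2.14]). The second is the usual proof that noetherian modules are hopfian. We have not found them applied to this question before.

The introduction of [Dar26] lists three further main results, which we also prove in full:

- the description of free nilpotent and free reduced quandles (Theorem 3.1);
- the presentation of enveloping groups (Theorem 4.1);
- the equivalence between the reduced fundamental quandle and the weak reduced peripheral system (Corollary 5.2).

For these, the underlying ideas are those of [Dar26] and [Joy82], and the gain is one of economy: each time, we write down the expected object and check its universal property. No result of [Dar26] is used in any of our proofs.

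**Outline of the paper.** Notation is fixed in §1, and the Hopf property is proved in §2. The remaining sections treat free objects (§3), enveloping groups (§4) and reduced quandles (§5). They are independent of §2.

## 1. Notations and reminders

In a group $G$, we write $[a,b]=aba^{-1}b^{-1}$, $\Gamma_1G=G$ and $\Gamma_{i+1}G=[G,\Gamma_iG]$. The group is *noetherian* if every ascending chain of subgroups is stationary.

**Fact 1.1** [Rob96, §5.2]. *Finitely generated nilpotent groups are noetherian.*

Indeed, the quotients $\Gamma_i/\Gamma_{i+1}$ are finitely generated abelian groups, and noetherianity is preserved by extensions.

A *quandle* is a set $Q$ with an operation $\triangleright$ such that each map $L_x=x\triangleright(-)$ is an automorphism of $(Q,\triangleright)$ fixing $x$. Dropping the words "fixing $x$" defines *racks*. The $L_x$ generate the group $\operatorname{Inn}(Q)$, whose orbits are called the *orbits* of $Q$. For $c\ge1$, the quandle is *$c$-nilpotent* if $\Gamma_c\operatorname{Inn}(Q)=1$. Every automorphism $g$ of $Q$ satisfies

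$$L_{g\cdot x}=gL_xg^{-1}.\tag{1}$$

A *congruence* on $Q$ is a relation of the form $f(x)=f(y)$, where $f$ is a morphism with source $Q$. Since $f\circ L_a^{\pm1}=L_{f(a)}^{\pm1}\circ f$, congruences are invariant under $\operatorname{Inn}(Q)$.

The next lemma is standard.

**Lemma 1.2.** *If $S$ generates $Q$, then the $L_s$, for $s\in S$, generate $\operatorname{Inn}(Q)$, and $Q=\operatorname{Inn}(Q)\cdot S$.*

*Proof.* Let $H$ be the group generated by the $L_s$. By (1), $L_x\in H$ for every $x\in H\cdot S$. Hence $H\cdot S$ is a subquandle containing $S$. It is therefore all of $Q$, and $H$ contains every $L_x$. ∎

**Example 1.3** (Augmented quandles [Joy82]). Let a group $G$ act on a set $Y$, and let $\partial:Y\to G$ satisfy $\partial(g\cdot y)=g\,\partial(y)g^{-1}$ and $\partial(y)\cdot y=y$. Then $x\triangleright y=\partial(x)\cdot y$ is a quandle law on $Y$. In particular, any union of conjugacy classes of $G$ is a quandle.

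## 2. The Hopf property

### 2.1. The chain condition on congruences

**Theorem 2.1.** *Let $Q$ be a finitely generated quandle which is nilpotent or, more generally, such that $\operatorname{Inn}(Q)$ is noetherian. Then every ascending chain of congruences on $Q$ is stationary, and $Q$ is hopfian.*

*Proof.* Let $S$ be a finite generating set of $Q$, and let $G=\operatorname{Inn}(Q)$. By Lemma 1.2, $G$ is finitely generated and $Q=G\cdot S$. So $G$ is noetherian in the nilpotent case too, by Fact 1.1.

Let ${\sim_0}\subseteq{\sim_1}\subseteq\cdots$ be congruences. For $s,t\in S$, put

$$T_k(s,t)=\{g\in G\mid g\cdot s\sim_k t\}.$$

These sets determine $\sim_k$, because $g\cdot s\sim_k h\cdot t$ if and only if $h^{-1}g\in T_k(s,t)$. There are finitely many pairs $(s,t)$, so it suffices to show that each ascending sequence $(T_k(s,t))_k$ is stationary.

This is clear if all its terms are empty. Otherwise, some $g_0$ belongs to $T_k(s,t)$ for all large $k$. For these $k$ we have $t\sim_k g_0\cdot s$, whence

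$$g_0^{-1}\,T_k(s,t)=\{g\in G\mid g\cdot s\sim_k s\}.$$

The right-hand side is a subgroup of $G$, namely the stabiliser of the class of $s$. Since $G$ is noetherian, the sequence is stationary.

Now let $f$ be a surjective endomorphism of $Q$. The congruences $f^k(x)=f^k(y)$ form an ascending chain. So for some $k$, the equality $f^{k+1}(x)=f^{k+1}(y)$ implies $f^k(x)=f^k(y)$. This says that $f$ is injective on $f^k(Q)$, which is all of $Q$. ∎

**Remark 2.2.** The axiom $x\triangleright x=x$ was never used, so the theorem holds for racks.

**Remark 2.3.** It is observed in [Dar26, §3.3] that finitely generated nilpotent quandles can have infinite strictly ascending chains of *subquandles*. Thus the noetherianity of nilpotent groups does pass to quandles, but as a statement about congruences.

### 2.2. The role of the hypothesis

In Theorem 2.1, it would not suffice for $\operatorname{Inn}(Q)$ to be hopfian, or even metabelian and residually finite.

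**Example 2.4.** The group $B=\langle a,t\mid tat^{-1}=a^2\rangle\cong\mathbb Z[1/2]\rtimes\mathbb Z$ has all three properties. Let $H=\langle a\rangle$, and let $C$ be the union of the conjugacy classes of $a$ and $t$. Apply Example 1.3 to $Q=C\sqcup B/H$, with $\partial$ equal to the inclusion on $C$ and to $1$ on $B/H$. This quandle is generated by $a$, $t$ and the coset $H$. Since $B$ has trivial centre, $\operatorname{Inn}(Q)\cong B$.

As $tHt^{-1}\subseteq H$, we can define $f:Q\to Q$ to be the identity on $C$ and $gH\mapsto gt^{-1}H$ on $B/H$. This map is surjective and $B$-equivariant, and $\partial f=\partial$, so it is a surjective endomorphism. However, it identifies the distinct cosets $H$ and $t^{-1}atH$.

## 3. Free nilpotent and free reduced quandles

A quandle is *reduced* if $x\triangleright y=y$ whenever $x$ and $y$ lie in the same orbit. By (1), $L_x$ and $L_y$ then commute.

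Let $F$ be the free group on a set $X$. Let $N_{\mathrm{red}}$ be the normal closure of the $[x,wxw^{-1}]$, for $x\in X$ and $w\in F$, so that $F/N_{\mathrm{red}}$ is Milnor's reduced free group. For a normal subgroup $N$ of $F$ contained in $\Gamma_2F$, let $C(N)$ be the union of the conjugacy classes of the elements of $X$ in $F/N$.

**Theorem 3.1** [Dar26, §2.3 and Prop. 7.10]. *The free $c$-nilpotent quandle on $X$ is $C(\Gamma_{c+1}F)$. The free reduced quandle on $X$ is $C(N_{\mathrm{red}})$.*

As in [Dar26], this comes down to computing centralisers. These computations are quoted there, and we derive them from the Magnus expansion. For finite $X$, this is the morphism $M$ from $F$ to the units of $\mathbb Z\langle\langle\xi_x:x\in X\rangle\rangle$ given by $M(x)=1+\xi_x$. We use two classical facts.

- An element $w$ lies in $\Gamma_kF$ if and only if $M(w)-1$ has no term of degree less than $k$ (Magnus; see [MKS, Ch. 5]).
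- Modulo the monomials in which some variable is repeated, $M$ induces an injective morphism on $F/N_{\mathrm{red}}$ (this goes back to [Mil54]; see [Dar24, §1]).

**Lemma 3.2.** *Let $x\in X$ and $w\in F$.*

1. *If $[w,x]\in\Gamma_{c+1}F$, then $w\in(\Gamma_cF)\langle x\rangle$.*
2. *If $[w,x]\in N_{\mathrm{red}}$, then modulo $N_{\mathrm{red}}$, $w$ is a product of conjugates of $x^{\pm1}$.*

*Proof.* Killing the letters other than $x$ which do not occur in $w$, we may assume that $X$ is finite. Write $\xi=\xi_x$.

(1) Multiplying $w$ on the right by a power of $x$, we may assume that its exponent sum in $x$ is zero. Let $a(m)$ be the coefficient of a monomial $m$ in $M(w)$. Setting the other variables to zero shows that $a(\xi^k)=0$ for $k\ge1$.

Any other non-constant monomial of degree less than $c$ can be written $u\xi^j$, where $u$ ends with a variable different from $\xi$. By hypothesis, $\xi M(w)$ and $M(w)\xi$ agree in degrees at most $c$. Comparing their coefficients at $\xi u\xi^j,\ \xi^2u\xi^{j-1},\dots,\ \xi^{j+1}u$ gives

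$$a(u\xi^j)=a(\xi u\xi^{j-1})=\dots=a(\xi^ju)=0.$$

Hence $w\in\Gamma_cF$.

(2) Work in $F/N_{\mathrm{red}}$, where all conjugates of $x$ commute with $x$. Multiplying $w$ by a product of conjugates of $x^{\pm1}$, we may assume that it is a word in the other letters. Its expansion modulo repeated variables is then $1+W$, where $W$ has no constant term and does not involve $\xi$. We have $W\xi=\xi W$. The monomials on the left end with $\xi$ and those on the right do not, so $W=0$. Hence $w=1$. ∎

Any map $f$ from $X$ to a quandle $Q$ makes $F$ act on $Q$, with $x$ acting as $L_{f(x)}$. By (1),

$$(w\cdot f(x))\triangleright z=wxw^{-1}\cdot z\qquad(w\in F,\ x\in X,\ z\in Q).\tag{2}$$

*Proof of Theorem 3.1.* The quandle $C(\Gamma_{c+1}F)$ is $c$-nilpotent, because $\Gamma_cF$ is central modulo $\Gamma_{c+1}F$. The quandle $C(N_{\mathrm{red}})$ is reduced, by definition of $N_{\mathrm{red}}$. Both are generated by $X$.

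Let $Q$ be $c$-nilpotent (resp. reduced), let $N=\Gamma_{c+1}F$ (resp. $N_{\mathrm{red}}$), and let $f:X\to Q$ be a map. In the first case, $x$ and $\Gamma_cF$ fix $f(x)$. In the second case, (2) shows that the conjugates of $x$ fix $f(x)$ and that $N_{\mathrm{red}}$ acts trivially on $Q$. In both cases, Lemma 3.2 shows that $w$ fixes $f(x)$ whenever $[w,x]\in N$.

Distinct generators are not conjugate in $F/N$, as one sees by abelianising. So $wxw^{-1}\mapsto w\cdot f(x)$ is a well-defined map $C(N)\to Q$. It extends $f$, and it is a morphism by (2). ∎

## 4. Enveloping groups

The *enveloping group* $G(Q)$ has generators $\eta(x)$, for $x\in Q$, and relations $\eta(x\triangleright y)=\eta(x)\eta(y)\eta(x)^{-1}$. It acts on $Q$, with $\eta(x)$ acting as $L_x$. The relations give $\eta(g\cdot x)=g\,\eta(x)g^{-1}$ for all $g\in G(Q)$.

**Theorem 4.1** [Dar26, §3.1 and §5.1]. *Let $(q_s)_{s\in S}$ be representatives of the orbits of $Q$. Let the free group $F$ on $(x_s)_{s\in S}$ act on $Q$ by $x_s\mapsto L_{q_s}$, and let $H_s\le F$ be the stabiliser of $q_s$. If the $q_s$ generate $Q$, then*

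$$G(Q)\cong\langle (x_s)_{s\in S}\mid [H_s,x_s]=1\rangle .$$

*The hypothesis always holds when $Q$ is nilpotent.*

*Proof.* Let $G_0$ be the group on the right. The morphism $F\to G(Q)$ given by $x_s\mapsto\eta(q_s)$ sends $wx_sw^{-1}$ to $\eta(w\cdot q_s)$. So it kills the relators, and it is onto by Lemma 1.2. It induces a surjection $\varphi:G_0\to G(Q)$.

By Lemma 1.2, $Q$ is the disjoint union of the $F\cdot q_s$. So $w\cdot q_s\mapsto wx_sw^{-1}$ is a well-defined map $Q\to G_0$, and it is a quandle morphism by (2). It induces a morphism $G(Q)\to G_0$ which is left inverse to $\varphi$. Hence $\varphi$ is an isomorphism.

For the last claim, let $G=\operatorname{Inn}(Q)$, and let $H$ be the subgroup generated by the $L_{q_s}$. Suppose that $G=H\,\Gamma_iG$, which is true for $i=1$. Then every element of $Q$ can be written $h\gamma\cdot q_s$, with $h\in H$ and $\gamma\in\Gamma_iG$, and

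$$L_{h\gamma\cdot q_s}=h\,[\gamma,L_{q_s}]\,L_{q_s}h^{-1}\in H\,\Gamma_{i+1}G.$$

So $G=H\,\Gamma_{i+1}G$. If $Q$ is nilpotent, we get $G=H$, and the $q_s$ generate $Q$. ∎

## 5. Reduced quandles and peripheral systems

### 5.1. The universal reduced quotient

Let $(q_i)_{i\in I}$ be representatives of the orbits of a quandle $Q$. Let $\mu_i=\eta(q_i)$, and let $P_i$ be the stabiliser of $q_i$ in $G(Q)$.

Let $\overline G$ be the quotient of $G(Q)$ by the relators $[\mu_i,g\mu_ig^{-1}]$, for $i\in I$ and $g\in G(Q)$. We keep the names $\mu_i$ and $P_i$ for their images. Let $N_i$ be the normal closure of $\mu_i$ in $\overline G$, and let $H_i=P_iN_i$.

Both $P_i$ and $N_i$ centralise $\mu_i$, and $\mu_i\in H_i$. So Example 1.3 applies to

$$R=\bigsqcup_{i\in I}\overline G/H_i,\qquad \partial(gH_i)=g\mu_ig^{-1}.$$

Moreover, $\pi:g\cdot q_i\mapsto gH_i$ is a surjective quandle morphism $Q\to R$.

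**Theorem 5.1** [Dar26, §7.5]. *The map $\pi:Q\to R$ is the universal reduced quotient $R(Q)$ of $Q$, and $\partial$ induces an isomorphism $G(R)\cong\overline G$.*

*Proof.* Since $\partial(R)$ generates $\overline G$, the orbits of $R$ are the $\overline G/H_i$. The normal subgroup $N_i\subseteq H_i$ acts trivially on $\overline G/H_i$ and contains $\partial(\overline G/H_i)$. So $R$ is reduced.

Let $f:Q\to T$ be a morphism to a reduced quandle. Let $G(Q)$ act on $T$ by $\eta(q)\mapsto L_{f(q)}$, so that $f$ is equivariant. The element $g\mu_ig^{-1}$ acts as $L_{g\cdot f(q_i)}$, which fixes $f(q_i)$ and commutes with $L_{f(q_i)}$. Hence the action descends to $\overline G$, and $N_i$ fixes $f(q_i)$. So does $P_i$. Thus $f$ factors through $\pi$, and the factorisation is unique because $\pi$ is onto.

Finally, the surjection $G(Q)\to G(R)$ induced by $\pi$ kills the relators of $\overline G$, because $R$ is reduced. The resulting surjection $\overline G\to G(R)$ has the morphism induced by $\partial$ as a left inverse, so both are isomorphisms. ∎

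### 5.2. Reduced peripheral systems of links

Let $Q$ be the fundamental quandle $Q_L$ of an oriented link $L$. We use the classical dictionary [Joy82, §§14–16], [Mat82], [FR92]: the group $G(Q_L)$ is the link group, orbits correspond to components, $\mu_i$ is a meridian, and $P_i$ is generated by $\mu_i$ and an associated longitude. Then $(\overline G,(H_i,\mu_i)_{i\in I})$ is, by definition, the *weak reduced peripheral system* of $L$.

Two such systems are *equivalent* if there are an isomorphism $\varphi:\overline G\to\overline G{}'$, a bijection $u:I\to I'$ and elements $g_i\in\overline G{}'$ such that

$$\varphi(H_i)=g_iH'_{u(i)}g_i^{-1}\quad\text{and}\quad\varphi(\mu_i)=g_i\mu'_{u(i)}g_i^{-1}.\tag{3}$$

**Corollary 5.2** [Dar26, §7.6]. *Two links have isomorphic reduced fundamental quandles if and only if their weak reduced peripheral systems are equivalent.*

*Proof.* By Theorem 5.1, the two quandles are the coset quandles $R$ and $R'$. Given (3), the map $gH_i\mapsto\varphi(g)g_iH'_{u(i)}$ is a $\varphi$-equivariant bijection $\alpha:R\to R'$ with $\partial'\alpha=\varphi\partial$. It is therefore a quandle isomorphism.

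Conversely, an isomorphism $\alpha:R\to R'$ induces an isomorphism $\varphi$ between the enveloping groups, which are $\overline G$ and $\overline G{}'$ by Theorem 5.1. Then $\alpha$ is $\varphi$-equivariant and $\partial'\alpha=\varphi\partial$. Write $\alpha(H_i)=g_iH'_{u(i)}$. The map $u$ is bijective, since $\alpha$ induces a bijection on orbits. Comparing the stabilisers of the two sides, and their images under $\partial'$, gives (3). ∎
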